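\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
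\newcommand{\trans}{\mathsf{T}}

\title[Modular Nahm sums of type $D$]{Counting modular Nahm sums for the inverse Cartan matrix of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nahm sum, modularity, Bailey chain, $p$-adic interpolation, cyclotomic unit.}
\subjclass[2020]{11P84, 11F03, 11R18, 33D15.}

\begin{document}

\begin{abstract}
Sun and Wang conjectured that the inverse Cartan matrix of type $D_r$ admits $r-1$ nonzero vectors whose Nahm sums are modular combinations of super Virasoro characters. We show that there are exactly $\frac r2+4$ such vectors whenever $2r+1\ge 13$ is a prime congruent to $1$ modulo $4$. Two of them are new. The conjecture therefore fails in infinitely many ranks. If the prime satisfies the Kummer--Vandiver conjecture, as all primes below $2^{31}$ do, then no further nonzero rational vector gives a modular Nahm sum.
\end{abstract}

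\maketitle

\section{Introduction}

Write $(a)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ for $n\in\Z_{\ge0}\cup\{\infty\}$, and put $1/(q)_n:=0$ for negative integers $n$. A positive definite symmetric matrix $\bfA\in\Q^{r\times r}$ and a vector $\bfB\in\Q^r$ define the \emph{Nahm sum}
\begin{align*}
\sum_{\bfn\in\Z^r}\frac{q^{\frac12\bfn\bfA\bfn^\trans+\bfB\bfn^\trans}}{(q)_{n_1}\cdots(q)_{n_r}}.
\end{align*}
We call it \emph{modular} if, for some $C\in\Q$, its product with $q^C$ is a modular function for a congruence subgroup. The two Rogers--Ramanujan sums, with $\bfA=(2)$ and $\bfB\in\{0,1\}$, are the classical examples. \emph{Nahm's problem}~\cite{Nah2007} asks for all modular pairs $(\bfA,\bfB)$. The answer in rank one is due to Terhoeven and Zagier~\cite{Zag2007}, and a classification in rank two has recently appeared~\cite{HB2026}. In higher rank, Cartan matrices supply many examples, but even for one such matrix it is difficult to determine all the modular vectors.

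Sun and Wang~\cite{SW2026} considered the case where $\bfA$ is the inverse Cartan matrix of $D_r$. Let $\bfe_1,\bfe_2,\ldots$ denote the standard basis vectors, and take the simple roots $\bal_i:=\bfe_i-\bfe_{i+1}$ for $i<r$ and $\bal_r:=\bfe_{r-1}+\bfe_r$. In the coordinates $n_i=\bal_i\bfN^\trans$ and $\bbe:=\sum_iB_i\bal_i$, this Nahm sum reads
\begin{align}\label{eq:F}
F_{\bbe}(q):=\sum_{\bfN\in\Z^r\cup(\Z+\frac12)^r}\frac{q^{\frac12\bfN\bfN^\trans+\bbe\bfN^\trans}}{(q)_{N_1-N_2}\cdots(q)_{N_{r-1}-N_r}(q)_{N_{r-1}+N_r}}.
\end{align}
It is an even function of $\beta_r$. Set $p:=2r+1$, and for $j\in\Z$ let
\begin{align}\label{eq:chi}
\chi_j(q):=\frac{1}{(q)_\infty}\sum_{m\in\Z}(-1)^mq^{\frac{(4pm+j)^2}{16p}}\times
\begin{cases}
q^{-\frac1{16}}(-q^{\frac12})_\infty,&\text{if $j$ is odd},\\
(-q)_\infty,&\text{if $j$ is even}.
\end{cases}
\end{align}
These are modular functions. Their span is that of the Neveu--Schwarz and Ramond characters of the super Virasoro minimal model $\mathrm{SM}(8r+4,2)$. Sun and Wang predicted an expression for $F_{\bfzero}$ in these characters, and went on to make the following conjecture~\cite[Section~1]{SW2026}.

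\begin{conjecture}[Sun--Wang]\label{conj:SW}
For every $r\ge3$, there are $r-1$ nonzero vectors $\bbe$ such that $F_{\bbe}$ is modular and is, up to a power of $q$, a linear combination of the characters $\chi_j$.
\end{conjecture}

The best result in this direction is due to L.~Wang and S.~Wang~\cite{WW2026}, who constructed $\lfloor\frac{r+4}2\rfloor$ modular sums, including $F_{\bfzero}$, and left open the problem of finding the others. We recall their result for even $r\ge4$. Put
\begin{gather*}
\bbe^{(\ell)}:=\sum_{i=1}^{\ell}\bfe_{r+1-2i},\qquad
\bsi^{\pm}:=(\tfrac12,-\tfrac12,\ldots,\tfrac12,-\tfrac12,\tfrac12,\pm\tfrac12),\\
X_j:=q^{\frac1{16}-\frac{(4j-1)^2}{16p}}\big(\chi_{4j-1}+\chi_{2p+4j-1}+2\chi_{p+4j-1}\big),\qquad
Y_j:=q^{-\frac{j^2}p}\big(\chi_{4j}+\chi_{p+4j}\big).
\end{gather*}
After an application of the Jacobi triple product, the two theorems in \cite[Section~1]{WW2026} give
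\begin{align}\label{eq:WW}
F_{\bbe^{(\ell)}}=X_\ell\quad(0\le\ell\le\tfrac r2),\qquad\qquad F_{\bsi^\pm}=Y_0.
\end{align}

We first add two vectors to this list.

\begin{theorem}\label{th:new}
For every even $r\ge4$,
\begin{align}
q^{\frac1p}F_{\bsi^\pm-\bfe_2}=2\chi_4+\chi_{p-4}+\chi_{p+4}.
\end{align}
\end{theorem}

Our main result says that the list is then complete when $p$ is prime.

\begin{theorem}\label{th:main}
Let $r\ge6$ be even and suppose that $p=2r+1$ is prime. For $\bbe\in\Q^r$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\bbe$ is one of the $\frac r2+5$ vectors $\bbe^{(0)}=\bfzero,\bbe^{(1)},\ldots,\bbe^{(r/2)}$, $\bsi^\pm$, $\bsi^\pm-\bfe_2$.
\item[(ii)] For some $C\in\Q$, the series $q^CF_{\bbe}$ is a linear combination of the $\chi_j$.
\item[(iii)] $F_{\bbe}$ is modular, and the denominators of $\bbe$ are prime to $p$.
\end{enumerate}
If $p$ does not divide the class number of $\K:=\Q(\cos\frac\pi p)$, then the condition on the denominators may be omitted from \textup{(iii)}. Consequently, Conjecture~\ref{conj:SW} is false whenever $2r+1\ge29$ is a prime congruent to $1$ modulo $4$.
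\end{theorem}

\begin{remark}
The condition on the class number is the Kummer--Vandiver conjecture, which has been verified for all $p<2^{31}$ \cite{HHO2017}. Thus Conjecture~\ref{conj:SW} is false even if one asks for modularity alone. For $r=14$, exactly $11$ nonzero rational vectors give a modular sum, whereas $13$ were predicted. We do not classify the modular vectors when $r$ is odd or $2r+1$ is composite.
\end{remark}

As in \cite{VZ2011,Zag2007}, we test modularity through the expansion at $q=1$. The main point is that its coefficients are polynomials in $\bbe$, and hence $p$-adically continuous. For a $p$-adically dense set of integer vectors, we write $F_{\bbe}$ as a combination of the $X_j$ with Laurent polynomial coefficients. In the $p$-adic limit, modularity leaves only one term. This gives a relation among cyclotomic units and an equation over $\Q(\sqrt p)$, both of which can be solved completely. Reductions of shifted sums to polynomial combinations of products go back to \cite{BP2001,GIS1999}, and $p$-adic properties of the asymptotic series of Nahm sums are studied in \cite{GSWZ2024}.

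\section{Proof of the main result}

Throughout, $r=2h\ge4$, so that $p=4h+1$, and $q=e^{-t}$ with $t>0$.

\subsection{Reduction to characters}

In this subsection $p$ need not be prime. For real $x$, put $(a)_x:=(a)_\infty/(aq^x)_\infty$, and define
\begin{align*}
K(n,k):=\frac1{(q)_{n-k}(q)_{n+k}},\qquad E(n,k):=(-q^{\frac12})_nK(n,k).
\end{align*}
For real $k$ and $M\in k+\Z$, the $q$-Chu--Vandermonde sum \cite[eq.~(II.7)]{GR2004} gives
\begin{align}
\sum_{n\in k+\Z}\frac{q^{n^2}K(n,k)}{(q)_{M-n}}&=q^{k^2}K(M,k),\label{eq:K-sum}\\
\sum_{n\in k+\Z}\frac{q^{n^2/2}E(n,k)}{(q)_{M-n}}&=q^{k^2/2}E(M,k).\label{eq:E-sum}
\end{align}
These are two steps of Andrews' Bailey chain~\cite{And1984}, the second of which also underlies \cite{WW2026}. We shall use their limits as $M\to\infty$ as well.

With $w:=q^k$, introduce two operators of Askey--Wilson type on functions of $k$:
\begin{align*}
\cD g(k)&:=\frac{w\,g(k+\frac12)-w^{-1}g(k-\frac12)}{w-w^{-1}},\\
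\cT g(k)&:=g(k)+\frac{g(k+1)-g(k)}{(1-w^{-2})(1-q^{-\frac12}w^{-1})}+\frac{g(k-1)-g(k)}{(1-w^{2})(1-q^{-\frac12}w)}.
\end{align*}
For $2k\notin\Z$, we have
\begin{align}\label{eq:shift}
K(n+\tfrac12,k)=\cD K(n,k),\qquad E(n+1,k)=\cT E(n,k).
\end{align}
The first relation follows from $K(n,k\pm\frac12)=(1-q^{n+\frac12\mp k})K(n+\frac12,k)$. In the second, remove the common factor $(-q^{\frac12})_nK(n+1,k)$. Both sides become polynomials of degree at most two in $q^{n+1}$, and they agree at $q^{n+1}=0,w,w^{-1}$.

Given a bounded sequence $(\mathsf b_n)$ indexed by $\frac12\Z_{\ge0}$, there is a unique sequence $(\mathsf a_k)$ on the same index set with
\begin{align}\label{eq:pair}
\mathsf b_n=\sum_{k\ge0,\ k\in n+\Z}\mathsf a_kK(n,k).
\end{align}
It is bounded, because Bailey inversion~\cite{And1984} gives, for $k>0$,
\begin{align*}
\mathsf a_k=(1-q^{2k})\sum_{n\ge0,\ n\in k+\Z}(-1)^{k-n}q^{\binom{k-n}2}\frac{(q)_{k+n-1}}{(q)_{k-n}}\,\mathsf b_n.
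\end{align*}
Finally, call a Laurent polynomial $P(w)$ \emph{symmetric} if $P(w)=P(w^{-1})$. Symmetric Laurent polynomials are preserved by
\begin{align*}
\cD_jP(w):=\frac{w^jP(q^{\frac12}w)-w^{-j}P(q^{-\frac12}w)}{w-w^{-1}}.
\end{align*}

\begin{lemma}\label{le:Y}
Let $d_1\ge\cdots\ge d_{h-1}\ge d_h=0$ be integers, and let $\bbe=\bsi^+-\sum_{i<h}d_i\bfe_{2i}$. Write
\begin{align*}
P(w):=\cD_h^{d_{h-1}-d_h}\cdots\cD_3^{d_2-d_3}\cD_2^{d_1-d_2}1=\sum_ja_j(q)w^j.
\end{align*}
Then $F_{\bbe}=q^{\frac14\sum_id_i(1-d_i)}\sum_ja_j(q)Y_j$.
\end{lemma}

\begin{proof}
The $q$-binomial theorem gives
\begin{align*}
\sum_{N}\frac{q^{N(N+1)/2}}{(q)_{n-N}(q)_{N-n'}}=\frac{q^{n'(n'+1)/2}(-q)_n}{(-q)_{n'}(q)_{n-n'}}.
\end{align*}
Use this formula and its limit as $n\to\infty$ to sum over $N_1,N_3,\ldots,N_{r-3}$ in \eqref{eq:F}. Renaming $N_{2i}$ as $n_i$, we find that
\begin{align*}
F_{\bbe}=(-q)_\infty\sum_{n_1,\ldots,n_{h-1}}\frac{q^{\sum_{i<h}(n_i^2-d_in_i)}\,\mathsf b_{n_{h-1}}}{(q)_{n_1-n_2}\cdots(q)_{n_{h-2}-n_{h-1}}},
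\end{align*}
where $(-q)_n\mathsf b_n$ is the remaining sum over $N_{r-1}$ and $N_r$ with $N_{r-2}=n$. The sequence $(\mathsf b_n)$ is bounded, and depends neither on $h$ nor on the $d_i$. Let $(\mathsf a_k)$ be as in \eqref{eq:pair}.

Put $\Gamma_0:=1/(q)_\infty$, and for $1\le i<h$ let
\begin{align*}
\Gamma_i(k):=\sum_{n_1,\ldots,n_i\in k+\frac12d_{i+1}+\Z}\frac{q^{\sum_{j\le i}(n_j-\frac12d_j)^2}K(n_i-\frac12d_{i+1},k)}{(q)_{n_1-n_2}\cdots(q)_{n_{i-1}-n_i}}.
\end{align*}
By \eqref{eq:shift} and \eqref{eq:K-sum}, $\Gamma_i=\cD^{d_i-d_{i+1}}(q^{k^2}\Gamma_{i-1})$ for $2k\notin\Z$. For any Laurent polynomial $R$, we have $\cD(q^{ik^2}R(w))=q^{ik^2+i/4}\cD_{i+1}R(w)$. Hence
\begin{align*}
\Gamma_{h-1}(k)=q^{\frac14\sum_id_i}\,q^{(h-1)k^2}P(q^k)/(q)_\infty,
\end{align*}
and this holds for all real $k$ by continuity. It follows that
\begin{align}\label{eq:a-sum}
F_{\bbe}=q^{\frac14\sum_id_i(1-d_i)}\frac{(-q)_\infty}{(q)_\infty}\sum_{k\in\frac12\Z_{\ge0}}\mathsf a_kq^{(h-1)k^2}P(q^k).
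\end{align}

On the other hand, setting $k=2m$ and $k=2m+\frac12$ in the two theta series of $Y_j$ gives
\begin{align*}
Y_j=\sum_{k\in\frac12\Z}\mathsf c_kq^{(h-1)k^2+jk},
\end{align*}
where $(\mathsf c_k)$ is bounded and independent of $h$ and $j$. When all $d_i$ vanish, \eqref{eq:a-sum} equals $Y_0$ for every $h\ge2$, by \eqref{eq:WW}. Letting $h\to\infty$ with $q$ fixed and comparing terms successively, we get $\frac{(-q)_\infty}{(q)_\infty}\mathsf a_k=\sum_{|k'|=k}\mathsf c_{k'}$. Since $P(q^k)$ is even in $k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:new}]
Take $d_1=1$ and $d_2=\cdots=d_h=0$. Then $P(w)=w+w^{-1}$, so that $F_{\bsi^\pm-\bfe_2}=Y_1+Y_{-1}$.
\end{proof}

For $1\le i<r$, let $u_i(w)$ be the rational function with
\begin{align*}
u_i(e^{2\ii\theta})=\frac{\sin i\theta}{\sin(i+2)\theta},
\end{align*}
and put $Z:=\frac12(u_{r-1}+u_{r-1}^{-1}-u_1\cdots u_{r-2})$. Let $T_n$ be the Chebyshev polynomial, so that $T_n(\frac{v+v^{-1}}2)=\frac{v^n+v^{-n}}2$. We call $\bbe\in\Z^r$ \emph{admissible} if
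\begin{align*}
\beta_1\le\cdots\le\beta_{r-2}\qquad\text{and}\qquad 0\le\beta_r\le\min(\beta_{r-1}-\beta_{r-2},-\beta_{r-1}).
\end{align*}

\begin{lemma}\label{le:X}
For admissible $\bbe$, there is a Laurent polynomial $P_{\bbe}(w)=\sum_ja_j(q)w^j$ over $\Z[\frac12,q^{\pm\frac12}]$ such that
\begin{align}\label{eq:X}
F_{\bbe}=\sum_ja_j(q)X_j,\qquad P_{\bbe}(w)\big|_{q=1}=T_{\beta_r}(Z(w))\prod_{i<r}u_i(w)^{\beta_i}.
\end{align}
\end{lemma}

\begin{proof}
First let $\beta_r=0$. Put $\Gamma_0:=(-q^{\frac12})_\infty/(q)_\infty$, and for $1\le i<r$ let
\begin{align*}
\Gamma_i(k):=\sum_{N_1,\ldots,N_i\in k+\Z}\frac{q^{\frac12\sum_{j\le i}(N_j+\beta_j)^2}E(N_i+\beta_{i+1},k)}{(q)_{N_1-N_2}\cdots(q)_{N_{i-1}-N_i}}.
\end{align*}
By \eqref{eq:shift} and \eqref{eq:E-sum}, $\Gamma_i=\cT^{\beta_{i+1}-\beta_i}(q^{k^2/2}\Gamma_{i-1})$ for $2k\notin\Z$. If $P$ is a symmetric Laurent polynomial over $\Z[q^{\pm\frac12}]$, then
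\begin{align}\label{eq:T-action}
q^{-ik^2/2}\,\cT\big(q^{ik^2/2}P(w)\big)=P(w)+\frac{wD(w)-w^{-1}D(w^{-1})}{w-w^{-1}},
\end{align}
where
\begin{align*}
D(w):=\frac{(q^{\frac12}w)^iP(qw)-P(w)}{1-q^{-\frac12}w^{-1}}.
\end{align*}
The numerator of $D$ vanishes at $w=q^{-\frac12}$. So \eqref{eq:T-action} is again a symmetric Laurent polynomial over $\Z[q^{\pm\frac12}]$. At $q=1$ and $w=e^{2\ii\theta}$, it is the product of $P$ and
\begin{align}\label{eq:Q}
1+\frac{\sin i\theta\,\sin(i+3)\theta}{\sin\theta\,\sin2\theta}=\frac{\sin(i+1)\theta\,\sin(i+2)\theta}{\sin\theta\,\sin2\theta}=\frac1{u_1\cdots u_i}.
\end{align}
Thus $q^{-\frac12\bbe\bbe^\trans}\Gamma_{r-1}(k)=\Gamma_0\,q^{(r-1)k^2/2}P_{\bbe}(q^k)$ for a symmetric $P_{\bbe}$ with the required value at $q=1$. By continuity, this holds for all real $k$.

Now apply \eqref{eq:pair} to $\mathsf b_n:=(-q^{\frac12})_n^{-1}\sum_{N\in n+\Z}q^{N^2/2}K(n,N)$. We obtain
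\begin{align*}
F_{\bbe}=\Gamma_0\sum_{k\in\frac12\Z_{\ge0}}\mathsf a_kq^{(r-1)k^2/2}P_{\bbe}(q^k).
\end{align*}
Setting $k=2m$, $2m+1$, and $2m+\frac12$ in the three theta series of $X_j$ gives $X_j=\sum_{k\in\frac12\Z}\mathsf c_kq^{(r-1)k^2/2+jk}$, with $(\mathsf c_k)$ bounded and independent of $r$ and $j$. As in the proof of Lemma~\ref{le:Y}, the identities $F_{\bfzero}=X_0$ force $\Gamma_0\mathsf a_k=\sum_{|k'|=k}\mathsf c_{k'}$. This proves \eqref{eq:X} for $\beta_r=0$.

Next, multiply the summand of $F_{\bbe-\bfe_{r-1}}$ by $(1-q^{N_{r-1}-N_r})(1-q^{N_{r-1}+N_r})$, and shift $\bfN$ by $\bfe_1+\cdots+\bfe_{r-1}$. This yields, for every $\bbe$,
\begin{align*}
F_{\bbe+\bfe_r}+F_{\bbe-\bfe_r}=F_{\bbe+\bfe_{r-1}}+F_{\bbe-\bfe_{r-1}}-q^{\frac{r-3}2+\beta_1+\cdots+\beta_{r-1}}F_{\bbe+\bfe_1+\cdots+\bfe_{r-2}}.
\end{align*}
For $\beta_r=0$, we read the left-hand side as $2F_{\bbe+\bfe_r}$. If $\bbe+\bfe_r$ is admissible and $\beta_r\ge0$, then so are the other vectors that occur. We may therefore use this relation to define $P_{\bbe}$ by induction on $\beta_r$. At $q=1$, it becomes $T_{n+1}(Z)+T_{n-1}(Z)=2ZT_n(Z)$, which completes the proof.
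\end{proof}

\subsection{The expansion at $q=1$}

From now on, $p\ge13$ is prime. Put
\begin{align*}
S_j:=2\sin\frac{j\pi}{2p},\qquad u_i:=u_i(e^{\ii\pi/p})=\frac{S_i}{S_{i+2}},\qquad u^{\bbe}:=\prod_{i<r}u_i^{\beta_i}.
\end{align*}
For $1\le j<p$, we have $S_{2j}=S_jS_{p-j}$. Hence $S_j$ is a cyclotomic unit of $\K$ when $j$ is odd, while $S_j^2$ generates the prime above $p$ when $j$ is even. The $u_i$ are cyclotomic units too. We also note that
\begin{align}\label{eq:rho}
S_1S_2^{-1}S_rS_{r+1}=1,\qquad u_{r-1}=1-S_1,\qquad S_r^2=2-S_1.
\end{align}

\begin{lemma}\label{le:asy}
As $t\to0^+$,
\begin{align*}
\frac{F_{\bbe}}{F_{\bfzero}}\sim u^{\bbe}\,\Phi_{\bbe}(t),\qquad \Phi_{\bbe}(t)=1+\sum_{n\ge1}\phi_n(\bbe)t^n,
\end{align*}
where the $\phi_n$ are polynomials over $\K$, and
\begin{align}\label{eq:phi1}
\phi_1(\bbe)=\phi_1(\bbe-\beta_r\bfe_r)+\big(S_r^{-2}-\tfrac12\big)\beta_r^2.
\end{align}
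If $F_{\bbe}$ is modular, then $\Phi_{\bbe}(t)=e^{ct}$ with $c\in\Q$, and $u^{\bbe}$ lies in a cyclotomic field.
\end{lemma}

\begin{proof}
We recall the standard expansion \cite[Theorem~2.3]{VZ2011}. Let $(z_i)$ be the solution in $(0,1)^r$ of $1-z_i=\prod_jz_j^{A_{ij}}$, and put $\widetilde\bfA:=\bfA+\operatorname{diag}(\frac{z_i}{1-z_i})$. Up to a factor independent of $\bfB$, the Nahm sum is asymptotic to $\prod_iz_i^{B_i}$ times a power series in $t$ with constant term $1$. Its coefficients are polynomials in $\bfB$ over $\Q(z_1,\ldots,z_r)$, and the coefficient of $t$ has degree two, with quadratic part $\frac12\bfB\widetilde\bfA^{-1}\bfB^\trans$.

In our case, \eqref{eq:Q} and \eqref{eq:rho} give $1-u_i/u_{i+1}=u_1\cdots u_i$ for $i\le r-2$, and $(1-u_{r-1})^2=u_1\cdots u_{r-1}$. So $z_i=u^{\bal_i}$, and $\prod_iz_i^{B_i}=u^{\bbe}$. In the coordinates $\bfN$, the matrix $\widetilde\bfA$ becomes $\mathbf I+\sum_i\frac{z_i}{1-z_i}\bal_i^\trans\bal_i$. It has the eigenvector $\bfe_r$, with eigenvalue $(2-S_1)/S_1$. As $\phi_1$ is even in $\beta_r$, we get \eqref{eq:phi1}.

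Finally, the behavior of a modular function as $t\to0^+$ is given, up to an exponentially small relative error, by its leading term at the cusp $0$. If the expansion at $\infty$ has rational coefficients, the coefficient of this term is cyclotomic \cite[Section~6.2]{Shi1971}. We apply this to $F_{\bbe}$ and $F_{\bfzero}$.
\end{proof}

One family of vectors will survive the $p$-adic argument, and we dispose of it now.

\begin{lemma}\label{le:exclude}
If $2\le a\le\frac h2$ and $\bbe=\bsi^\pm-\sum_{i=a}^{2a-1}\bfe_{2i}$, then $F_{\bbe}$ is not modular.
\end{lemma}

\begin{proof}
Put $y:=\pi/p$. Poisson summation gives
\begin{align}\label{eq:Poisson}
\chi_j=\Omega_j(t)\Big(\cos\frac{jy}4+O\big(e^{-2\pi^2/(pt)}\big)\Big),
\end{align}
where $\Omega_j(t)>0$ depends only on the parity of $j$. In particular, $(Y_j+Y_{-j})/Y_0\sim2q^{-j^2/p}\cos jy$ to all orders in $t$.

For integers $x_1,x_2\ge0$, apply Lemma~\ref{le:Y} to
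\begin{align*}
\bbe(x_1,x_2):=\bsi^+-x_1\sum_{i<a}\bfe_{2i}-x_2\sum_{i<2a}\bfe_{2i}.
\end{align*}
Here $P=\cD_{2a}^{x_2}\cD_a^{x_1}1$. Write $w=e^{\ii y}$, and let a prime denote differentiation in $y$. Then
\begin{align*}
\cD_jf=\frac{\sin jy}{\sin y}\Big(f+\frac t2f'\cot jy\Big)+O(t^2).
\end{align*}
With $g_j:=j\cot jy-\cot y$, we deduce that $P=R\,(1+tW)+O(t^2)$, where
\begin{align*}
R&=\Big(\frac{\sin ay}{\sin y}\Big)^{x_1}\Big(\frac{\sin2ay}{\sin y}\Big)^{x_2},\\
2W&=\binom{x_1}2g_a\cot ay+x_1x_2\,g_a\cot2ay+\binom{x_2}2g_{2a}\cot2ay.
\end{align*}
Since $\phi_1(\bsi^+)$ is rational, so is
\begin{align*}
\phi_1\big(\bbe(x_1,x_2)\big)-W+\frac{R''}{pR}.
\end{align*}
This expression is a polynomial in $x_1$ and $x_2$. Hence it is also rational at $(x_1,x_2)=(-1,1)$, which corresponds to the vector in the statement. There, $R=2\cos ay$ and $2W=g_a/\sin2ay$.

Modularity would therefore imply that $g_a=2\kappa\sin2ay$ with $\kappa\in\Q$. Multiplying by $2\sin y\sin ay$, we get
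\begin{multline*}
(a-1)\sin(a+1)y-(a+1)\sin(a-1)y\\
=\kappa\big(\sin(a+1)y-\sin(a-1)y+\sin(3a-1)y-\sin(3a+1)y\big).
\end{multline*}
Now $1\le a-1<a+1<3a-1<3a+1\le r$, and $\sin y,\ldots,\sin ry$ are linearly independent over $\Q$. So $\kappa=0$ and $a+1=0$, which is absurd.
\end{proof}

\subsection{Interpolation}

The prime $p$ is totally ramified in $\K$, with ramification index $r$, and $\sqrt p\in\K$. Let $\K_p$ be the completion, with ring of integers $\mathcal O$. We regard $\mathcal O[[q-1]]$ as a subring of $\K_p[[t]]$. Put
\begin{align*}
\mu:=\frac{\sqrt p+1}2,\qquad\mu':=\frac{\sqrt p-1}2,\qquad v:=-\frac\mu{\mu'}.
\end{align*}
Then $\mu-\mu'=1$ and $\mu\mu'=h$. At the point $w=-1$, we have
\begin{align}\label{eq:minus}
u_i(-1)=\begin{cases}-1,&\text{if $i$ is odd},\\-\frac i{i+2},&\text{if $i$ is even},\end{cases}
\qquad 2Z(-1)=-2-\frac1h=v+v^{-1}.
\end{align}

For $x\in\mathcal O^\times$ and $b\in\Z_p$, let $x^{[b]}$ be the limit of $x^n$ as $n\to b$ through multiples of $p-1$. Write $u^{[\bbe]}:=\prod_{i<r}u_i^{[\beta_i]}$. Finally, set
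\begin{align*}
\omega_J:=(-1)^{J-h}\frac{\cos(J\pi/p)}{\cos(h\pi/p)}=(-1)^{J-h}\frac{S_{p-2J}}{S_{r+1}}.
\end{align*}
This is an even function of $J$ with period $p$.

\begin{lemma}\label{le:interp}
For $\bbe\in(\Q\cap\Z_p)^r$, there are $A_0,\ldots,A_r\in\Z_p[[q-1]]$ such that
\begin{align}
u^{[\bbe]}\Phi_{\bbe}(t)&=\sum_{J=0}^rA_J(q)\,q^{\frac{h^2-J^2}p}\omega_J,\label{eq:interp}\\
\sum_{J=0}^rA_J(1)&=\frac{v^{[\beta_r]}+v^{[-\beta_r]}}2\prod_{i<r}u_i(-1)^{[\beta_i]}.\label{eq:rule}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $\bbe$ is admissible, with entries divisible by $p-1$. By \eqref{eq:Poisson} and the identity $\cos x+\cos(x+\frac\pi2)=\sqrt2\cos(x+\frac\pi4)$, we have, to all orders in $t$,
\begin{align*}
\frac{X_j}{X_0}\sim(-1)^jq^{\frac j2+\frac{h^2-(j+h)^2}p}\omega_{j+h}.
\end{align*}
So Lemma~\ref{le:X} gives \eqref{eq:interp} with
\begin{align*}
A_J(q):=\sum_{j+h\equiv\pm J\bmod p}(-1)^ja_j(q)\,q^{\frac j2+\frac{J^2-(j+h)^2}p}\in\Z[\tfrac12,q^{\pm\frac12}].
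\end{align*}
Moreover, $\sum_JA_J(1)=P_{\bbe}(-1)|_{q=1}$. In view of \eqref{eq:X} and \eqref{eq:minus}, this is \eqref{eq:rule}.

The vectors just considered are dense in $\Z_p^r$. Choose a sequence of them converging to the given $\bbe$. As $\Z_p[[q-1]]$ is compact for coefficientwise convergence, we may assume that each $A_J$ converges along this sequence. The coefficients of $\Phi_{\bbe}$ are polynomials in $\bbe$, so both relations pass to the limit.
\end{proof}

\begin{lemma}\label{le:two}
Suppose that $\bbe\in(\Q\cap\Z_p)^r$ and that $F_{\bbe}$ is modular. Then there is an odd $j$ with $1\le j\le p$ for which the following holds. Put $\epsilon:=1$ if $j<p$, and $\epsilon:=\frac12$ if $j=p$. Then
\begin{align}\label{eq:unit}
u^{\bbe}=\epsilon\,\frac{S_j}{S_{r+1}}.
\end{align}
Furthermore, for some root of unity $\zeta$, which equals $1$ if $\beta_r=0$,
\begin{align}\label{eq:quad}
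\Big|\zeta|v|^{\beta_r}+\zeta^{-1}|v|^{-\beta_r}\Big|=\varrho:=2\epsilon\prod_{\substack{i<r\\ i\text{ even}}}\Big(\frac{i+2}i\Big)^{\beta_i}.
\end{align}
\end{lemma}

\begin{proof}
The ring $\mathcal O[[q-1]]$ is integrally closed, and $q$ is not a $p$-th power in its quotient $\mathbb F_p[[q-1]]$. Hence $X^{p^e}-q$ is irreducible over its fraction field for every $e$. It follows that rational powers $q^x$, with exponents pairwise incongruent modulo $\Z_p$, are linearly independent over $\mathcal O[[q-1]]$.

The exponents $(h^2-J^2)/p$ in \eqref{eq:interp} are pairwise incongruent, and $\Phi_{\bbe}$ is a single power of $q$ by Lemma~\ref{le:asy}. So exactly one $A_J$ is nonzero. Let $j:=p-2J$ and $A:=A_J(1)$. Then $u^{[\bbe]}=A\omega_J$, and $A$ equals the right-hand side of \eqref{eq:rule}.

Choose an even $M>0$ with $M\bbe\in(p-1)\Z^r$. Then $A^M=u^{M\bbe}\omega_J^{-M}$ lies in $\K\cap\Q_p=\Q$, and it is positive. Since the $u_i$ and $\epsilon\omega_J$ are units of $\K$, we must have $A^M=\epsilon^M$. Taking positive real roots gives \eqref{eq:unit}.

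Next, $\xi:=v^{[\beta_r]}$ satisfies $\xi^M=v^{M\beta_r}$, so it is algebraic. By \eqref{eq:minus} and \eqref{eq:rule}, $(\xi+\xi^{-1})^M$ is the rational number $\varrho^M$. We obtain \eqref{eq:quad} by embedding $\K(\xi)$ in $\mathbb C$ over $\K$.
\end{proof}

\subsection{Solving the two equations}

Attach to $\bbe$ the vector
\begin{align*}
\bga:=\sum_{i<r}\beta_i(\bfe_i-\bfe_{i+2})\in\Q^{r+1}.
\end{align*}
This identifies the tuples $(\beta_1,\ldots,\beta_{r-1})$ with the \emph{balanced} vectors, namely those whose entries of odd index and whose entries of even index both sum to zero. Integer tuples correspond to integer vectors. We have
\begin{align}\label{eq:gamma}
u^{\bbe}=\prod_{i=1}^{r+1}S_i^{\gamma_i},\qquad\qquad\varrho=2\epsilon\prod_{i\text{ even}}i^{-\gamma_i}.
\end{align}
By \eqref{eq:rho}, the first product is unchanged when a multiple of $\brho:=\bfe_1-\bfe_2+\bfe_r+\bfe_{r+1}$ is added to $\bga$.

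Suppose that $r+1<j<p$. Put $m_1:=p-j$, and define $m_{k+1}:=p-2m_k$ for as long as $2m_k>r+1$. All the $m_k$ lie between $1$ and $r-1$, and each step multiplies the nonzero integer $3m_k-p$ by $-2$. So the process stops at some $m_n$. For $k\ge2$, the number $m_k$ is odd and at least $3$. Repeated use of $S_{p-m}=S_{2m}/S_m$ gives
\begin{align}\label{eq:orbit}
S_j=\frac{S_{2m_n}}{S_{m_1}\cdots S_{m_n}},\qquad 2m_n\le r+1.
\end{align}

\begin{lemma}\label{le:units}
The units $u_1,\ldots,u_{r-1}$ are multiplicatively independent, and the group they generate contains the square of every cyclotomic unit of $\K$.
\end{lemma}

\begin{proof}
The positive cyclotomic units form a free abelian group of rank $r-1$, generated by the $S_{2i}/S_2$ \cite[Section~8.1]{Was1997}. By \eqref{eq:orbit}, each of them has the form $\prod_{i\le r+1}S_i^{\gamma_i}$ with $\bga\in\Z^{r+1}$. Since it is a unit, the entries of even index sum to zero. If those of odd index sum to $s$, then $2\bga-s\brho$ is balanced. This proves the second assertion, and the first follows by comparing ranks.
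\end{proof}

\begin{lemma}\label{le:quad}
Suppose that \eqref{eq:quad} holds with $\varrho^2\in\Q$. If $\beta_r=0$, then $\varrho=2$. Otherwise, $k:=2|\beta_r|$ is a positive integer, and $\varrho^2=G/h^k$ for an integer $G$ with
\begin{align*}
G\equiv1\pmod h,\qquad\qquad G\ge k^2h^{k-1}.
\end{align*}
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\beta_r\ne0$, and put $x:=|v|^{2|\beta_r|}>1$. Then
\begin{align}\label{eq:x}
x+x^{-1}=\varrho^2-\zeta^2-\zeta^{-2}.
\end{align}
Since the conjugate of $v$ is $v^{-1}$, every conjugate $x'$ of $x$ has modulus $x^{\pm1}$. By \eqref{eq:x}, $x'+1/x'$ is real and greater than $-2$. Hence $x'$ is positive, that is, $x'=x^{\pm1}$. As $\Q(x)$ contains an irrational power of $v$, we conclude that $x$ is an element of $\Q(\sqrt p)$ of norm one.

Let $l$ be the denominator of $2\beta_r$. By B\'ezout's identity, $\nu:=|v|^{1/l}$ is also an element of $\Q(\sqrt p)$ of norm one. So $\nu-\nu^{-1}$ is a nonzero rational multiple of $\sqrt p$. Consider the algebraic integer
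\begin{align*}
\eta:=h^{1/l}(\nu-\nu^{-1})=\mu^{2/l}-(\mu')^{2/l}>0.
\end{align*}
Then $\eta^{2l}$ is a rational integer whose $p$-adic valuation is an odd multiple of $l$. Therefore $\eta\ge\sqrt p>\mu$, and this forces $l=1$.

By \eqref{eq:x}, $e:=\zeta^2+\zeta^{-2}$ is a rational integer, and
\begin{align*}
G=h^k\varrho^2=\mu^{2k}+(\mu')^{2k}+eh^k.
\end{align*}
The congruence holds because $\mu$ and $-\mu'$ are the roots of $X^2-X-h$. Finally, $G\ge(\mu^k-(\mu')^k)^2$, and the inequality of the means gives
\begin{equation*}
\mu^k-(\mu')^k=\sum_{i=0}^{k-1}\mu^i(\mu')^{k-1-i}\ge kh^{(k-1)/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
That (i) implies (ii) follows from \eqref{eq:WW} and Theorem~\ref{th:new}.

Assume (ii). Then $F_{\bbe}$ is modular. By \eqref{eq:chi}, if $x$ is an exponent of $q^CF_{\bbe}$, then $px$ lies in $\Z_p$ and is a square modulo $p$. Since there is no cancellation in a Nahm sum, the numbers $C+\frac12A_{ii}n^2+B_in$ with $n\ge0$ are all exponents. Here $4A_{ii}\in\Z$. If $B_i\notin\Z_p$, their products with $p$ either fail to lie in $\Z_p$ or cover all residues modulo $p$. Hence every $B_i$ is in $\Z_p$, and (iii) holds.

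Now assume (iii), and take $j$ from Lemma~\ref{le:two}. By Lemma~\ref{le:units}, equation \eqref{eq:unit} determines the balanced vector $\bga$. We then read off $\varrho$ from \eqref{eq:gamma}, and apply Lemma~\ref{le:quad}.

\emph{Case 1: $j\le r+1$.} Here $\bga=\bfe_j-\bfe_{r+1}$ and $\varrho=2$. Hence $\beta_r=0$, and $\bbe=\bbe^{(\ell)}$ with $2\ell=r+1-j$.

\emph{Case 2: $j=p$.} Here $\bga=\frac12\brho-\bfe_{r+1}$ and $\varrho^2=1/h$. Hence $k=1$, and $\bbe=\bsi^\pm$.

\emph{Case 3: $r+1<j<p$.} Here $m_1$ is even, so \eqref{eq:orbit} gives
\begin{align*}
\bga=\bfe_{2m_n}-\bfe_{m_1}-\cdots-\bfe_{m_n}+\frac n2\brho-\bfe_{r+1},\qquad\varrho^2=\frac{m_1^2}{m_n^2h^n}.
\end{align*}
Suppose that $n\ge2$. Since $m_1<2h$ and $m_n\ge3$, we have $\varrho^2<h^{2-n}\le1$. So $\beta_r\ne0$ and $\varrho^2\ge1/h$, which forces $n=2$. Thus $m_1^2/m_2^2=Gh^{2-k}$. The fraction on the left is in lowest terms because $2m_1+m_2=p$, and it is not an integer. It follows that $k\ge3$ and $m_1^2=G\ge9h^2$, a contradiction.

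Therefore $n=1$, $\varrho^2=1/h$, and $k=1$. Writing $m_1=2a$, we arrive at
\begin{align*}
\bbe=\bsi^\pm-\sum_{i=a}^{2a-1}\bfe_{2i},\qquad1\le a\le\frac h2.
\end{align*}
Lemma~\ref{le:exclude} leaves only $a=1$. This proves (i).

It remains to consider the denominators. Suppose that $F_{\bbe}$ is modular, and that $p$ does not divide the class number $H$ of $\K$. By Lemma~\ref{le:asy}, the real number $u^{\bbe}$ is cyclotomic, so all its conjugates are real. As some power of it is a unit of $\K$, its square is a unit of $\K$. The cyclotomic units have index $H$ in the unit group \cite[Theorem~8.2]{Was1997}. By Lemma~\ref{le:units}, $4H\beta_i\in\Z$, and hence $\beta_i\in\Z_p$, for $i<r$.

Normalize the valuation on $\K_p$ so that $S_r^2$ has valuation $1$ and $p$ has valuation $r$. By \eqref{eq:interp}, the first term on the right of \eqref{eq:phi1} has valuation at least $-r$. If $p^e$, with $e\ge1$, exactly divided the denominator of $\beta_r$, then $\phi_1(\bbe)$ would have valuation $-2er-1$. This is not a multiple of $r$, although $\phi_1(\bbe)$ is rational. So $\beta_r\in\Z_p$ as well.

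Finally, (i) lists $\frac r2+4$ nonzero vectors, and this is less than $r-1$ for $r>10$.
\end{proof}

\section{Remarks on AI use}

The proofs and the text of this note were produced by an AI language model. They rely on no new machine computation, and they have not been checked with a computer algebra system or a proof assistant.

\end{document}
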